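\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\step[1]{\par\vspace{7pt}\noindent{\bf #1}}

\begin{document}

\title{How Many Translates does the Cauchy--Davenport Theorem Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as, Leader and Tiba showed that, for subsets $A$ and $B$ of $\Z_p$ of comparable sizes with $|A|+|B|\le(1-\beta)p$, the Cauchy--Davenport bound $|A|+|B|-1$ is already attained by $A+B'$ for some subset $B'$ of $B$ of bounded size. They asked how this size depends on the parameters.

We answer this question. Put $t=p-|A|-|B|+1$, $k=|B|/|A|$ and $L=|B|/t$. We show that the number of elements of $B$ needed in the worst case is
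\[
\max\{L,\ k\log k\}+O\big(1+k\log\log(k+3)\big),
\]
provided that $|A|\ge|B|^{1/2}$ and $t\ge|B|^{2/3}$. In particular, for $|A|\ge|B|$ it is $L$ up to an additive constant. Without the proviso, we determine it up to a constant factor for all sizes with $|A|+|B|\le p$. We also prove a corresponding inverse theorem.

Finally, Fox, Luo, Pham and Zhou proved that three elements suffice when $|A|=|B|$ is a sufficiently small fraction of $p$. We show that this does not extend to the range $|A|=|B|\le p/3$ of the theorem of Bollob\'as, Leader and Tiba.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, and let $A$ and $B$ be non-empty subsets of $\Z_p$ with $|A|+|B|\le p$. The Cauchy--Davenport theorem says that
\begin{equation}\label{CD}
|A+B|\ge|A|+|B|-1.
\end{equation}
The left-hand side is the size of a union of $|B|$ translates of $A$. This paper is about how many of those translates are really needed.

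\vspace{5pt}
The question was introduced by Bollob\'as, Leader and Tiba~\cite{BLT}. They proved that in $\Z$ three translates are enough whenever $|A|\ge|B|$. In $\Z_p$, their main direct result \cite[Theorem 4]{BLT} is that for all $\alpha,\beta>0$ there is a $c$ such that, if
\begin{equation}\label{range}
\alpha|B|\le|A|\le|B|/\alpha\quad\text{and}\quad|A|+|B|\le(1-\beta)p,
\end{equation}
then $|A+B'|\ge|A|+|B|-1$ for some $B'\subset B$ of size at most $c$. In particular, an absolute constant will do when $|A|=|B|\le p/3$. Their proof uses a theorem of Shao~\cite{Shao} that rests on the arithmetic removal lemma, and so gives only a very large value of $c$. In \cite[Section 9]{BLT} they ask for the true dependence of $c$ on $\alpha$ and $\beta$.

\vspace{5pt}
Since then, Fox, Luo, Pham and Zhou~\cite{FLPZ} have confirmed a conjecture from \cite{BLT} by showing that three translates suffice when $|A|=|B|$ is a sufficiently small fraction of $p$. Jing and Mudgal~\cite{JM} have proved an analogue of the result above in connected compact groups, and there is related work in \cite{BLT2,BLT3}. As far as we know, the order of growth of $c$ has not been determined in either parameter.

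\subsection{Direct results}
Throughout the paper we write
\[
a=|A|,\qquad b=|B|,\qquad t=p-a-b+1,\qquad k=b/a,\qquad L=b/t.
\]
Thus $t$ is the number of points that a sumset may miss while still attaining \eqref{CD}. Our main result assumes nothing about the sizes beyond $a+b\le p$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds. If $A$ and $B$ are non-empty subsets of $\Z_p$ with $a+b\le p$, then there is a set $B'\subset B$ with $|A+B'|\ge a+b-1$ and
\[
|B'|\le\max\big\{\lceil L\rceil+8,\ \ k\log(1+k+L)+C(k+1)\big\}.
\]
\end{theorem}

Both terms are essentially best possible. Let $c(a,b,p)$ be the least $c$ such that, for all sets $A,B\subset\Z_p$ of sizes $a$ and $b$, some $B'\subset B$ of size at most $c$ satisfies $|A+B'|\ge a+b-1$.

\begin{theorem}\label{sharp}
If $a\ge b^{1/2}$ and $t\ge b^{2/3}$ then
\[
c(a,b,p)=\max\{L,\ k\log k\}+O\big(1+k\log\log(k+3)\big).
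\]
If in addition $a\ge b$ and $L$ exceeds a certain absolute constant, then
\[
\lceil L\rceil\le c(a,b,p)\le\lceil L\rceil+8.
\]
\end{theorem}

The term $L$ may be unexpected. A random set $A$ of density about $1/2$, which is the example used in \cite{BLT} to show that $c$ must depend on $\beta$, needs only about $\log(1/\beta)$ translates. The real obstacle is an interval together with a few scattered points, and this needs about $1/(2\beta)$. In the notation of \eqref{range} the answer is as follows.

\begin{corollary}\label{alphabeta}
For $0<\alpha\le1$ and $0<\beta<1$, the least $c$ that works for all $p$ and all $A$ and $B$ satisfying \eqref{range} is
\[
\max\Big\{\frac1{(1+\alpha)\beta},\ \frac1\alpha\log\frac1\alpha\Big\}+O\Big(\frac1\alpha\log\log\Big(3+\frac1\alpha\Big)\Big).
\]
\end{corollary}

When $a$ or $t$ is very small, the discreteness of $\Z_p$ changes the answer. We can still find it up to a constant factor.

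\begin{theorem}\label{order}
For all positive integers $a$ and $b$ with $a+b\le p$,
\[
c(a,b,p)=\Theta\Big(1+k\log\big(2+\min\{k,a\}\big)+\min\{L,\sqrt b\}\Big).
\]
\end{theorem}

\subsection{Inverse results}
About the same number of translates is enough to detect the structure of $B$.

\begin{theorem}\label{inverse}
There are absolute constants $C$ and $\delta>0$ such that the following holds. Let $A$ and $B$ be non-empty subsets of $\Z_p$ with $a+b\le p$, and let $r$ be an integer with $0\le r\le\delta\min\{a,b,t\}$. Suppose that $|A+B'|<a+b-1+r$ for every $B'\subset B$ with
\begin{equation}\label{budget}
|B'|\le\max\Big\{\Big\lceil\frac b{t-3r}\Big\rceil+8,\ \ k\log(1+k+L)+C(k+1)\Big\}.
\end{equation}
Then $B$ is contained in an arithmetic progression with fewer than $b+r$ terms.
\end{theorem}

The conclusion is impossible when $r=0$, so Theorem~\ref{inverse} contains Theorem~\ref{main}. It is a quantitative form of the inverse theorem \cite[Theorem 7]{BLT}. Under \eqref{range} it allows $r$ to be as large as $\delta\beta\min\{a,b\}$. The linear dependence on $\beta$ cannot be improved, as the hypothesis is vacuous for $r>t$.

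\vspace{5pt}
One ingredient is a robust inverse theorem for \eqref{CD}. Results of this kind were proved by Mazur~\cite{Maz} in $\Z_p$, by Shao and Xu~\cite{SX} in $\Z$, and by Tao~\cite{Tao} and Christ and Iliopoulou~\cite{CI} in connected groups. We need one in which the three sizes are unrelated to each other and to $p$, and all errors are measured against the smallest.

\begin{theorem}\label{stability}
For every $\gamma>0$ there is a $\delta>0$ such that the following holds. Let $X,Y,Z\subset\Z_p$ and $m=\min\{|X|,|Y|,|Z|\}\ge1/\delta$. Suppose that $|X|+|Y|+|Z|\ge p-\delta m$, and that $x+y+z=0$ has at most $\delta m^2$ solutions in $X\times Y\times Z$. Then there are arithmetic progressions $P_X,P_Y,P_Z$ with the same common difference such that
\[
|X\triangle P_X|,\ |Y\triangle P_Y|,\ |Z\triangle P_Z|\le\gamma m.
\]
If moreover each $x\in X$ occurs in at most $\delta m$ solutions, then we may take $P_X\supset X$.
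\end{theorem}

\subsection{Three translates}
In view of \cite{BLT} and \cite{FLPZ}, one would hope that three translates suffice throughout the range $a=b\le p/3$. The obvious examples do not stand in the way: a random set $A$ defeats three translates only above density $(3-\sqrt5)/2\approx0.38$, and the example behind the term $L$ only above density $2/5$. Nevertheless, this is false.

\begin{theorem}\label{three}
For every sufficiently large prime $p$ there are sets $A,B\subset\Z_p$ with $|A|=|B|\le0.33p$ such that $|A+\{b_1,b_2,b_3\}|\le2|A|-\Omega(p)$ for all $b_1,b_2,b_3\in B$.
\end{theorem}

\subsection{Structure}
Section~2 lists the results that we quote, and Section~3 derives some simple estimates. Section~4 treats sets that are close to intervals. Theorem~\ref{stability} is proved in Section~5, and Theorem~\ref{inverse} in Section~6. Section~7 contains the lower bounds, and completes the proofs of Theorems~\ref{sharp} and~\ref{order} and Corollary~\ref{alphabeta}. Theorem~\ref{three} is proved in Section~8, and Section~9 records what remains open.

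The overall plan, of first showing that $A$ and $B$ are nearly progressions and then counting exactly, is that of \cite{BLT}. Other debts are noted where they arise.

\subsection{Notation}
Logarithms are natural, and implied constants are absolute unless stated otherwise. Intervals are intervals of integers, or their images in $\Z_p$. We say that $B'$ \emph{covers} $z$ if $z\in A+B'$, and that it \emph{misses} $z$ otherwise. We write
\[
\mu=\min\{a,b\},\qquad R(z)=|\{(y,x)\in A\times B:\ y+x=z\}|,
\]
and $T(X,Y,Z)$ for the number of solutions of $x+y+z=0$ in $X\times Y\times Z$. For $Y\subset\Z_p$ we put
\[
\Delta_Y(h)=|(Y+h)\setminus Y|\qquad\text{and}\qquad P_u(Y)=\{h:\ \Delta_Y(h)\le u\}.
\]
The function $\Delta_Y$ is even and subadditive, and is unchanged if $Y$ is replaced by its complement.

\section{Prerequisites}

Besides \eqref{CD}, we use two classical additive results. The first is due to Pollard~\cite{Pol}.

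\begin{theorem}\label{pollard}
If $A,B\subset\Z_p$ and $u$ is an integer with $1\le u\le\min\{a,b\}$, then
\[
\sum_z\min\{R(z),u\}\ge u\min\{p,\ a+b-u\}.
\]
\end{theorem}

The second is Freiman's `$2.4$ theorem' (see \cite[Theorem 2.11]{Nat}).

\begin{theorem}\label{freiman}
If $P\subset\Z_p$ satisfies $|P|\le p/35$ and $|P+P|\le2.4|P|-3$, then $P$ is contained in an arithmetic progression with at most $|P+P|-|P|+1$ terms.
\end{theorem}

Our constructions need two concentration inequalities. Let $\Gamma$ be a random subset of an $n$-set, with elements chosen independently.

McDiarmid's inequality~\cite{McD} says that if $f(\Gamma)$ changes by at most $D$ when one element is added or removed, then $\Prob(|f-\E f|\ge s)\le2\exp(-2s^2/(nD^2))$.

Janson's inequality \cite[Theorem 2.14]{JLR} implies the following. Let $Y$ count the members of a given family of sets that are contained in $\Gamma$. If each member meets at most $D\ge1$ members, itself included, then $\Prob(Y\le\E Y/2)\le\exp(-\E Y/(8D))$.

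\section{Random Translates and Popular Differences}

We start with three standard consequences of Pollard's theorem. Note that $\sum_z(1-R(z)/b)^n$ is the expected number of points missed by $n$ independent uniformly random elements of $B$.

\begin{lemma}\label{random}
Let $a+b\le p$. For every integer $n\ge1$ we have
\begin{equation}\label{randombound}
\sum_z\Big(1-\frac{R(z)}b\Big)^n\le t+\frac{2b}{n+1}+be^{-n/k},
\end{equation}
and for $1\le v\le\mu/2$ we have
\begin{equation}\label{levelsets}
|\{z:\ R(z)\le v\}|\le2t+4v.
\end{equation}
\end{lemma}

\begin{proof}
On $\{0,\dots,\mu\}$ the function $\phi(v)=(1-v/b)^n$ is convex and decreasing. It is therefore a constant minus a non-negative combination of the functions $\min\{v,u\}$, $1\le u\le\mu$. Theorem~\ref{pollard} is tight for intervals, so $\sum_z\phi(R(z))$ is largest when $A$ and $B$ are intervals. In that case $R$ takes the value $0$ exactly $t$ times, each of $1,\dots,\mu-1$ twice, and $\mu$ exactly $|a-b|+1$ times. Now $\sum_{v=1}^b\phi(v)\le b/(n+1)$. The value $\mu$ contributes nothing if $a\ge b$, and at most $b(1-a/b)^n$ otherwise. This gives \eqref{randombound}.

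For \eqref{levelsets} we may assume that $v$ is an integer. Theorem~\ref{pollard} with $u=2v$ gives $\sum_z\max\{2v-R(z),0\}\le2v(t-1+2v)$, and each $z$ with $R(z)\le v$ contributes at least $v$ to this sum.
\end{proof}

\begin{lemma}\label{robust}
Let $v\ge0$, and let $X,Y,Z\subset\Z_p$ each have at least $v+1$ elements. If $T(X,Y,Z)\le v^2$ then $|X|+|Y|+|Z|\le p+2v+1$.
\end{lemma}

\begin{proof}
Let $u=\lfloor v\rfloor+1$, and suppose that $|X|+|Y|+|Z|\ge p+2u$. Apply Theorem~\ref{pollard} to $X$ and $Y$. The points outside $-Z$ contribute at most $u(p-|Z|)$ to the sum, so
\[
T(X,Y,Z)\ge u\min\{|Z|,\ |X|+|Y|+|Z|-p-u\}\ge u^2>v^2.\qedhere
\]
\end{proof}

Lemma~\ref{random} already gives a bound that is useful when $a$ or $t$ is small.

\begin{lemma}\label{greedy}
If $a+b\le p$ then $c(a,b,p)\le k\log(ea)+3\sqrt b+1$.
\end{lemma}

\begin{proof}
By \eqref{randombound}, some set of at most $\lceil k\log a+\sqrt b\rceil$ elements of $B$ misses at most $t+2\sqrt b+k$ points. As long as more than $t$ points are missed, \eqref{CD} provides an element of $B$ that covers a new one.
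\end{proof}

Finally, a set is nearly invariant under only a few shifts. The averaging argument is well known; it appears in \cite[Section 5]{BLT}, and finer results are in \cite{KL,Lev}.

\begin{lemma}\label{popular}
Let $Y\subset\Z_p$, $n=\min\{|Y|,p-|Y|\}$ and $0<u<n/2$. Then
\[
|P_u(Y)|\le1+\frac{2un}{n-2u}.
\]
\end{lemma}

\begin{proof}
We may assume that $|Y|=n$. Write $|P_u(Y)|=1+\theta u$. For $v\ge u$ the set $P_v(Y)$ contains the $\lfloor v/u\rfloor$-fold sumset of $P_u(Y)$, so by the Cauchy--Davenport theorem it has at least $\min\{2n,\theta(v-u)\}$ elements. If $\theta(n-u)\le2n$ we are done. Otherwise
\[
n^2=\sum_h\big(n-\Delta_Y(h)\big)=\int_0^n|P_v(Y)|\,dv\ge2n(n-u)-\frac{2n^2}\theta,
\]
which gives $\theta\le2n/(n-2u)$.
\end{proof}

\section{Sums in $\Z_p$: Sets Close to Intervals}

In this section we prove the exact bound when $A$ and $B$ are nearly intervals. As in \cite{BLT}, we use the two endpoints of $B$ together with random elements, and treat the outlying points of $A$ according to their distance from the main interval. The saving comes from spreading the random elements evenly along $B$, and from letting the outlying points of $A$ fill its holes as well.

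\begin{theorem}\label{near}
There is an absolute constant $\gamma>0$ such that the following holds. Let $A,B\subset\Z_p$ with $m=\min\{a,b,t\}\ge1/\gamma$. Let $I$ and $J$ be intervals such that $|A\triangle I|\le\gamma m$, $B\subset J$, both endpoints of $J$ lie in $B$, and $\rho=|J\setminus B|\le\gamma m$. Let $r$ and $n$ be integers with
\[
0\le r\le\rho,\qquad n\ge\frac b{t-3r},\qquad n\ge k\big(\log(1+k)+8\big).
\]
Then some $B'\subset B$ with $|B'|\le n+8$ misses at most $t-r$ points.
\end{theorem}

\begin{proof}
We take $\gamma$ sufficiently small. After translating, $I=[0,u]$ and $J=[0,q]$. Put $H=I\setminus A$, $S=A\setminus I$ and $G=[u+q+1,p-1]$, so that
\[
|G|=t-|H|+|S|-\rho.
\]
Let $w=\lfloor m/20\rfloor$, and partition $H$ and $S$ as follows:
\begin{align*}
H_0&=H\cap[0,w],&H_1&=H\cap[u-w,u],&H_2&=H\setminus(H_0\cup H_1),\\
S_0&=S\cap[p-2w,p-1],&S_1&=S\cap[u+1,u+2w],&S_2&=S\setminus(S_0\cup S_1).
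\end{align*}
Since $|G|>4w$, the sets $S_0$ and $S_1+q$ are disjoint subsets of $G$. Hence the set
\[
Z=\big(G\setminus(S_0\cup(S_1+q))\big)\cup H_0\cup(H_1+q)
\]
has size
\begin{equation}\label{sizeZ}
|Z|=t-\rho+|S_2|-|H_2|.
\end{equation}

Our set $B'$ consists of $0$, $q$ and the following $n+6$ independent random elements. Three \emph{left} elements are uniform on $B\cap[0,2w]$, and three \emph{right} elements are uniform on $B\cap[q-2w,q]$. For $1\le j\le n$, the element $x_j$ is the $\lceil\xi_j\rceil$th smallest element of $B$, where $\xi_j$ is uniform on the real interval $((j-1)b/n,\,jb/n]$. Note that
\begin{equation}\label{intensity}
\sum_{j=1}^n\Prob(x_j=x)=\frac nb\qquad\text{for every }x\in B.
\end{equation}

\step{Claim A.} \emph{The expected number of missed points outside $Z$ is at most $|H_2|/2$.}

\begin{proof}
The elements $0$ and $q$ cover every point outside $Z$ except perhaps those with $w<z<u+q-w$. These fall into three ranges, which may overlap.

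Suppose first that $w<z<u-w$. Then $0$ covers $z$ unless $z\in H_2$. A left element $x$ covers $z$ provided that $x\le w$ and $z-x\notin H$, and this has probability at least $1/2-O(\gamma)$. So all three left elements fail with probability at most $1/7$, and this range contributes at most $|H_2|/7$. By symmetry, so does the range $q+w<z<u+q-w$.

Now suppose that $u-w\le z\le q+w$. The integers $x$ with $w<z-x<u-w$ form a subinterval of $J$, which contains at least $u-2w-1-\rho\ge3a/4$ elements of $B$. Let $\nu$ be the number of $j$ for which $x_j$ always lies in this subinterval. Then
\[
\nu\ge\frac{3n}{4k}-2\ge\frac n{2k}\ge4+\frac12\log(1+k).
\]
If $z$ is missed then $z-x_j\in H_2$ for each of these $j$. By \eqref{intensity} and the AM--GM inequality, this has probability at most
\[
\Big(\frac{n|H_2|}{b\nu}\Big)^\nu\le\Big(\frac{2|H_2|}a\Big)^\nu\le\frac{2|H_2|}a\cdot\frac{(2\gamma)^3}{1+k}.
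\]
There are at most $q+1\le2b$ points in this range, so it too contributes at most $|H_2|/7$.
\end{proof}

Put $\tau=t-3r$ and $s=|S_2|/\tau$, so that $s=O(\gamma)$ and $|Z|\le(1+O(\gamma))\tau$.

\step{Claim B.} \emph{The expected number of missed points in $Z$ is at most $|Z|e^{-s}+s\rho$.}

\begin{proof}
For $z\in Z$, let $d(z)$ be the number of $y\in S_2$ with $z-y\notin B$. Let $\lambda(z)$ be the sum of $\Prob(z-x\in S_2)$ over the six left and right elements $x$; thus $\lambda(z)=O(\gamma)$. By independence, \eqref{intensity} and the bound $n/b\ge1/\tau$, the probability that $z$ is missed is at most
\[
\exp\Big(-s+\frac{d(z)}\tau-\lambda(z)\Big)\le e^{-s}+\frac{d(z)}\tau-0.9\lambda(z).
\]
Here we used that $0\le d(z)/\tau\le s$, and that $e^{-x}$ has slope between $-1$ and $-0.9$ for small $x\ge0$. It is therefore enough to show that each $y\in S_2$ contributes at most $\rho/\tau$ to $\sum_{z\in Z}\big(d(z)/\tau-0.9\lambda(z)\big)$.

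Regard $y$ as an integer with $u+2w<y<p-2w$, and note that $Z$ lies in the image of $[u+q-w,\,p+w]$. If $p+w-q\le y\le u+q-w$ then $Z-y\subset J$, so $y$ contributes at most $\rho$ to $\sum d(z)$, as required.

If $y<p+w-q$ then $y+[q-2w,q-w]\subset G$. As $|G\setminus Z|\le\gamma m$, each right element $x$ satisfies $y+x\in Z$ with probability at least $1/2-O(\gamma)$. If $y>u+q-w$ then $y+[w,2w]\subset G$, and the same holds for each left element. In both cases the contribution of $y$ is at most
\[
\frac{|Z|}\tau-0.9\Big(\frac32-O(\gamma)\Big)<0.\qedhere
\]
\end{proof}

By \eqref{sizeZ} we have $|Z|=(1+s)\tau+3r-\rho-|H_2|$. Also $(1+s)e^{-s}\le1$, $\rho\ge r$ and $s$ is small. So the two claims show that the expected number of missed points is at most
\[
\tau+3re^{-s}-\rho(e^{-s}-s)-|H_2|\Big(e^{-s}-\frac12\Big)\le\tau+r(2e^{-s}+s)\le\tau+2r=t-r.
\]
This proves Theorem~\ref{near}.
\end{proof}

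\section{Proof of Theorem~\ref{stability}}

We follow the strategy used by Tao~\cite{Tao} in connected groups: make one set much smaller than the others by intersecting it with its translates, identify that set, and pass the information back.

It is convenient to work with sequences of triples, in which $p$ may vary. Call such a sequence $(X,Y,Z)$ \emph{critical} if, with $m$ denoting the smallest of the three sizes,
\[
m\to\infty,\qquad|X|+|Y|+|Z|\ge p-o(m),\qquad T(X,Y,Z)=o(m^2).
\]
By Lemma~\ref{robust}, we then have $|X|+|Y|+|Z|=p+o(m)$. Call one of the three sets \emph{nearly an interval} if it differs from an interval in $o(m)$ elements. Multiplying all three sets by the same non-zero residue, which we call \emph{dilating}, preserves criticality.

\begin{lemma}\label{small}
Let $(X,Y,Z)$ be critical, with $|X|=m=o(\min\{|Y|,|Z|\})$. Then, after dilating, $X$ is nearly an interval.
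\end{lemma}

\begin{proof}
Delete $o(m)$ points from $X$ to obtain $X_0$ such that $|(x+Y)\cap(-Z)|=o(m)$ uniformly for $x\in X_0$. For $x,x'\in X_0$ we have
\[
|(x+Y)\cup(x'+Y)|\le p-|Z|+o(m)=|Y|+m+o(m).
\]
So $X_0-X_0\subset P=P_u(Y)$ for some $u=(1+o(1))m$, and \eqref{CD} gives $|P|\ge(2-o(1))m$. Since $P+P\subset P_{2u}(Y)$, and both $Y$ and its complement are much larger than $m$, Lemma~\ref{popular} gives $|P+P|\le(4+o(1))m$. In particular $|P|=o(p)$.

By Theorem~\ref{freiman}, after dilating, $P$ lies in an interval of size $(2+o(1))m$. As $P$ is symmetric and contains $0$, it lies in $[-v,v]$ for some $v=(1+o(1))m=o(p)$. Hence $X_0$ lies in an interval of size $v+1$.
\end{proof}

\begin{lemma}\label{spread}
Let $(X,Y,Z)$ be critical, with $|X|=m$. If $X$ or $Z$ is nearly an interval, then so is $Y$.
\end{lemma}

\begin{proof}
Let $g(y)$ be the number of $(x,z)\in X\times Z$ with $x+y+z=0$. Then $0\le g\le m$, $\sum_yg(y)=m|Z|$ and $\sum_{y\in Y}g(y)=o(m^2)$. If $X$ or $Z$ were exactly an interval, $g$ would change by at most $1$ at each step. So we can choose $\lambda=o(m)$ such that
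\[
|g(y+i)-g(y)|\le|i|+\lambda\ \text{ for all }y\text{ and }i,\qquad\sum_{y\in Y}g(y)=o(\lambda m).
\]
The set $V=\{y:g(y)>\lambda\}$ contains only $o(m)$ points of $Y$; in particular $V\ne\Z_p$. Let $M=\max g$. Since $p-|Y|=|Z|+m+o(m)$ and $|Z|\ge m$,
\begin{equation}\label{total}
\sum_{y\notin Y}(M-g(y))=Mm-(m-M)|Z|+o(m^2)\le2Mm-m^2+o(m^2).
\end{equation}
The terms on the left are non-negative, so $M\ge m/2-o(m)$ and $V$ is non-empty.

Let $Q$ be a maximal interval in $V$, and let $h$ be the maximum of $g$ on $Q$. The $i$th point of $Q$ from either end has $g\le2\lambda+i$. So $Q$ has two distinct such points for each $i<h-2\lambda$. Summing over these, and discarding the $o(m)$ that lie in $Y$, we get
\begin{equation}\label{run}
\sum_{y\in Q\setminus Y}(M-g(y))\ge2Mh-h^2-o(m^2),
\end{equation}
uniformly in $Q$.

Take $Q_0$ with $h=M$. Then \eqref{total} and \eqref{run} give $(m-M)^2=o(m^2)$, and hence
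\begin{equation}\label{rest}
\sum_{y\notin Y\cup Q_0}(M-g(y))=o(m^2).
\end{equation}
By \eqref{run} and \eqref{rest}, every other $Q$ has $h=o(m)$. Thus $g=o(m)$ uniformly outside $Q_0$, and now \eqref{rest} shows that $Y\cup Q_0$ omits only $o(m)$ points. As $|Y\cap Q_0|=o(m)$, the set $Y$ is nearly the complement of $Q_0$.
\end{proof}

\begin{lemma}\label{shrink}
Let $(X,Y,Z)$ be critical, with $|X|=m$ and $\min\{|Y|,|Z|\}\le Km$ for a fixed $K\ge1$. Then there is a critical sequence $(X',Y',Z)$ with
\[
\frac m{13K}\le|X'|\le\frac{2m}3\qquad\text{and}\qquad|Y|\le|Y'|\le2|Y|.
\]
\end{lemma}

\begin{proof}
Let $W$ be the smaller of $Y$ and $Z$. All but $o(m^2)$ of the pairs in $X\times W$ have their sum in a set of size $m+|W|+o(m)\le3|W|$. By the Cauchy--Schwarz inequality,
\[
\sum_h|X\cap(X+h)|\,|W\cap(W+h)|\ge\frac{(m|W|/2)^2}{3|W|}=\frac{m^2|W|}{12}.
\]
The term $h=0$ is $m|W|$, and $\sum_h|W\cap(W+h)|=|W|^2$. So some $h\ne0$ has $|X\cap(X+h)|\ge m/(13K)$.

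We may assume that also $|X\cap(X+h)|\le2m/3$. Indeed, if not, then $|X\cap(X+jh)|$ changes by less than $m/3$ when $j$ increases by $1$. Its average over $j\in\Z_p$ is $m^2/p<m/2$, so it takes a value between $m/3$ and $2m/3$, and we replace $h$ by $jh$.

Now apply Kemperman's transforms: put
\[
X'=X\cap(X+h),\quad Y'=Y\cup(Y-h),\quad X''=X\cup(X+h),\quad Y''=Y\cap(Y-h).
\]
Each of $T(X',Y',Z)$ and $T(X'',Y'',Z)$ is at most $2T(X,Y,Z)$. It remains to show that $|X'|+|Y'|\ge|X|+|Y|-o(m)$. If $|Y''|\le|X'|$ this is clear, since $|Y'|=2|Y|-|Y''|$. Otherwise Lemma~\ref{robust} gives $|X''|+|Y''|+|Z|\le p+o(m)$, and the claim follows because $|X'|+|Y'|+|X''|+|Y''|=2|X|+2|Y|$.
\end{proof}

\begin{lemma}\label{third}
Let $(X,Y,Z)$ be critical, with the sizes in any order, and let $Y$ and $Z$ be nearly intervals. If $\lambda=o(m)$, then the $x\in\Z_p$ for which $-x$ has at most $\lambda$ representations in $Y+Z$ lie in an interval of size $|X|+o(m)$.
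\end{lemma}

\begin{proof}
Replacing $Y$ and $Z$ by the nearby intervals changes each number of representations by $o(m)$. For the intervals, this number is zero on an interval of size $|X|+o(m)$, and on each side it rises in unit steps to its maximum, which is at least $m-o(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
If the theorem fails for some $\gamma$, then there is a critical sequence of counterexamples. We show that, along a subsequence and after dilating, all three sets are nearly intervals. For this we may assume that $|X|=m$, and that $\min\{|Y|,|Z|\}/m$ is either bounded or tends to infinity.

We first find a critical sequence $(X^*,Y^*,Z)$ with $|X^*|\le m$ and $|X^*|=o(\min\{|Y^*|,|Z|\})$. If the ratio tends to infinity, the original sequence will do. If it is bounded, then for each fixed $j$ we may apply Lemma~\ref{shrink} $j$ times, obtaining a critical sequence $(X_j,Y_j,Z)$ with $|X_j|\le(2/3)^jm$ and $|Y_j|\ge|Y|$. We then let $j$ tend to infinity sufficiently slowly.

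By Lemma~\ref{small}, after dilating, $X^*$ is nearly an interval. By Lemma~\ref{spread} applied to $(X^*,Z,Y^*)$, so is $Z$. Applying Lemma~\ref{spread} to $(X,Y,Z)$, we see that $Y$ is nearly an interval. Finally, all but $o(m)$ elements of $X$ occur in $o(m)$ solutions, so $X$ is nearly an interval by Lemma~\ref{third}.

Lemma~\ref{third} does not depend on the order of the sizes, so it also gives the last assertion of the theorem. This contradicts the choice of the sequence.
\end{proof}

\section{Sums in $\Z_p$: the General Case}

We now prove Theorem~\ref{inverse}, and with it Theorem~\ref{main}. Assuming that every small $B'$ misses many points, we look for a set $Z$ of about $t$ points that every translate $A+x$, $x\in B$, almost avoids. Theorems~\ref{stability} and~\ref{near} then finish the proof. To find $Z$ we add translates greedily until none of them helps much, as in \cite{FLPZ}.

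When $L$ is large, the greedy algorithm alone would lose a large constant factor, so we need something more. Informally, a bounded number of greedy steps leaves a set $Z$ of hard points for which $A$ splits in two: for most $y\in A$, the set $y+B$ contains almost none of $Z$ or almost all of it. Suppose that there are $st$ elements of the second kind. Then $|Z|$ is at most about $(1+s)t$, by Lemma~\ref{robust}, while $L$ random translates miss a typical point of $Z$ with probability about $e^{-s}$. Since $(1+s)e^{-s}<1$ for $s>0$, we win unless $s$ is small, and in that case $Z$ is the set we want.

\begin{proof}[Proof of Theorem~\ref{inverse}]
Let $\gamma$ be given by Theorem~\ref{near}, and let $\delta_0\le1$ be given by Theorem~\ref{stability} with input $\gamma/2$. Choose constants in the order
\[
\eps,\quad K,\quad\eta,\quad\theta,\quad m_0,\quad\delta,\quad C,
\]
where $\eps,\eta,\theta,\delta$ are sufficiently small, and the integers $K,m_0,C$ sufficiently large, in terms of all earlier constants. Let $c$ be the integer part of the right-hand side of \eqref{budget}, and let $m=\min\{a,b,t\}$. Our hypothesis is that
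\begin{equation}\label{hyp}
\text{every }B'\subset B\text{ with }|B'|\le c\text{ misses more than }t-r\text{ points.}
\end{equation}

Suppose first that $m<m_0$, so that $r=0$. If $\mu\le C$ then $b\le c$, and $B'=B$ contradicts \eqref{hyp}. If $\mu>C$ then $t<m_0$, and Lemma~\ref{greedy} gives
\[
c(a,b,p)\le b\Big(\frac{\log(ea)}a+\frac4{\sqrt b}\Big)\le\frac b{m_0}\le L,
\]
again contradicting \eqref{hyp}. So $m\ge m_0$.

We shall find a set $Z$ such that $m'=\min\{a,b,|Z|\}$ satisfies $m/2\le m'\le2m$ and
\begin{equation}\label{want}
a+b+|Z|\ge p-\delta_0m',\quad\sum_{z\in Z}R(z)\le\delta_0m'^2,\quad\max_{x\in B}|(A+x)\cap Z|\le\delta_0m'.
\end{equation}
This is enough. Indeed, apply Theorem~\ref{stability} to $(B,A,-Z)$. After dilating, we obtain intervals $I$ and $J\supset B$ with $|A\triangle I|\le\gamma m$ and $|J\setminus B|\le\gamma m$, and we may shorten $J$ until its endpoints lie in $B$. If $|J\setminus B|\ge r$ then Theorem~\ref{near}, with $n=c-8$, contradicts \eqref{hyp}. So $|J|<b+r$, as required.

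\step{Case 1: $t\ge\theta\mu$.}
Put $m'=\min\{a,b,t-r\}$, so that $m'\ge m/2\ge\theta\mu/2$. By \eqref{randombound}, some set of at most $\lceil k\log(1+k)\rceil$ elements of $B$ misses at most $t+4\mu$ points. Keep adding elements of $B$ to this set as long as one of them covers more than $\delta_0m'^2/b$ new points. By \eqref{hyp}, while the set has size at most $c$, fewer than $4\mu+r\le5\mu$ new points can be covered in all. Now
\[
\frac{5\mu b}{\delta_0m'^2}\le\frac{20\max\{1,k\}}{\delta_0\theta^2},
\]
and $C$ is large, so the process stops before the size reaches $c$. Let $Z$ consist of $t-r$ of the points that are still missed. Then $|(A+x)\cap Z|\le\delta_0m'^2/b$ for every $x\in B$, and $a+b+|Z|=p+1-r$. So \eqref{want} holds.

\step{Case 2: $t<\theta\mu$.}
Here $m=t$ and $L>\max\{1,k\}/\theta$. Put
\[
N=\lceil6K/\eta\rceil,\qquad n=c-N,\qquad Z_0=\{z:\ R(z)\le Kt\}.
\]
Then $n\ge L-N\ge(1-\eta)L$, and $|Z_0|\le6Kt$ by \eqref{levelsets}.

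\step{Claim A.} \emph{We have $\sum_{z\notin Z_0}(1-R(z)/b)^n\le\eps t$.}

\begin{proof}
Each term is at most $e^{-R(z)/(2t)}$. So, by \eqref{levelsets}, the points with $Kt<R(z)\le\mu/2$ contribute at most $\sum_{i\ge K}6(i+1)te^{-i/2}\le\eps t/2$.

For the other points, put $n'=n-\lceil K\max\{1,k\}\rceil$. We have $n'\ge L/2$ since $\theta$ is small, and $n'\ge k\log L$ since $C$ is large. Hence \eqref{randombound} gives $\sum_z(1-R(z)/b)^{n'}\le6t$. If $R(z)>\mu/2$ then $(1-R(z)/b)^{n-n'}\le e^{-K/2}$, because $\mu\max\{1,k\}=b$. So these points contribute at most $6te^{-K/2}\le\eps t/2$.
\end{proof}

Starting from the empty set, choose elements of $B$ as long as one of them covers more than $\eta t$ new points of $Z_0$. This takes at most $N$ steps. Let $Z$ be the set of points of $Z_0$ that are still missed, so that
\begin{equation}\label{sup}
|(A+x)\cap Z|\le\eta t\qquad\text{for every }x\in B.
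\end{equation}
Now add $n$ independent uniformly random elements of $B$. By Claim A and \eqref{hyp},
\[
\eps t+\sum_{z\in Z}e^{-(1-\eta)R(z)/t}\ge t-r\ge(1-\eps)t.
\]
Since $e^{-(1-\eta)x}\le e^{-x}+\eta$ for $x\ge0$, and $\eta|Z|\le\eps t$, it follows that
\begin{equation}\label{hard}
\sum_{z\in Z}e^{-R(z)/t}\ge(1-3\eps)t.
\end{equation}
In particular $|Z|\ge(1-3\eps)t\ge t/2$. For $y\in A$, put $f(y)=|(y+B)\cap Z|/|Z|$.

\step{Claim B.} \emph{We have $|Z|\sum_{y\in A}\min\{f(y),1-f(y)\}\le\eps^2t^2$.}

\begin{proof}
If $z,z'\in Z$ then each of $z-B$ and $z'-B$ has at most $Kt$ points in $A$. The complement of $A$ has size $b+t-1$, so $\Delta_B(z'-z)\le3Kt$. Since $\min\{b,p-b\}\ge\mu>t/\theta$, Lemma~\ref{popular} gives $|Z-Z|\le13Kt$.

The quantity $|Z|^2\sum_{y\in A}f(y)(1-f(y))$ counts the triples $(y,z,z')\in A\times Z\times Z$ with $z-y\in B$ and $z'-y\notin B$. Such a triple is determined by $h=z'-z$, $x=z-y$ and $z$. There are at most $13Kt$ choices for $h$. Given $h$, there are at most $3Kt$ choices for $x$, since $x\in B$ and $x+h\notin B$. Given $x$, there are at most $\eta t$ choices for $z$, by \eqref{sup}. As $\min\{f,1-f\}\le2f(1-f)$, the expression in the claim is at most $78K^2\eta t^3/|Z|\le\eps^2t^2$.
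\end{proof}

Let $S=\{y\in A:f(y)>1/2\}$ and $s=|S|/t$. The sum $\sum_{y\in A}f(y)$ is the average of $R$ over $Z$, so $|S|\le2Kt\le a/2$. By Claim B we have $T(A\setminus S,B,-Z)\le\eps^2t^2$, and so Lemma~\ref{robust} gives
\begin{equation}\label{Zupper}
|Z|\le(1+s+2\eps)t.
\end{equation}
On the other hand, $R(z)\ge|S|-d(z)$, where $d(z)$ is the number of $y\in S$ with $z-y\notin B$. Thus $e^{-R(z)/t}\le e^{-s}+d(z)/t$. Claim B gives $\sum_{z\in Z}d(z)\le\eps^2t^2$, so by \eqref{hard} and \eqref{Zupper},
\[
(1-3\eps)t\le|Z|e^{-s}+\eps^2t\le\big((1+s)e^{-s}+3\eps\big)t.
\]
Hence $(1+s)e^{-s}\ge1-6\eps$, which forces $s=O(\sqrt\eps)$. Therefore $m'=|Z|=(1+O(\sqrt\eps))t$, and Claim B gives
\[
\sum_{z\in Z}R(z)=|Z|\sum_{y\in A}f(y)\le|Z||S|+\eps^2t^2=O(\sqrt\eps)t^2.
\]
Together with \eqref{sup}, this establishes \eqref{want} and completes the proof.
\end{proof}

\section{Lower Bounds}

In both of our constructions $B$ is an interval. The first accounts for the terms $L$ and $\sqrt b$.

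\begin{lemma}\label{scatter}
Let $a+b\le p$, and let $\sigma$ be an integer with $1\le\sigma\le a$ and
\[
(\sigma-1)t+(\sigma-1)^2\le b+t-1.
\]
Then $c(a,b,p)\ge\sigma$.
\end{lemma}

\begin{proof}
Let $B=[0,b-1]$, $D=[0,b+t+\sigma-2]$ and $G=[b-1,b+t+\sigma-2]$. Thus $|D|=p-a+\sigma$ and $|G|=t+\sigma$. By hypothesis, the set $S=\{i(t+\sigma):0\le i<\sigma\}$ is contained in $D$. Let $A=(\Z_p\setminus D)\cup S$, which has size $a$.

For $x\in B$, the set $G-x$ is a subinterval of $D$ of size $t+\sigma$, so it contains at most one point of $A$. Hence each element of $B$ covers at most one point of $G$. To miss at most $t$ points we must cover at least $\sigma$ points of $G$.
\end{proof}

The second accounts for the logarithm. It is a variant of the fact, due to Newman~\cite{New} and refined by Bollob\'as, Janson and Riordan~\cite{BJR}, that some finite sets cover $\Z$ inefficiently. Here we must show that even an approximate covering is inefficient.

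\begin{lemma}\label{cover}
If $a+b\le p$ and $\kappa=\min\{k,a\}$ is sufficiently large, then
\[
c(a,b,p)\ge k(\log\kappa-12\log\log\kappa).
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $c$. Put
\[
\eps=\frac1{\log\kappa},\quad N=\Big\lceil\frac{(1+\eps)a}\eps\Big\rceil,\quad w=\Big\lfloor\frac bN\Big\rfloor,\quad j=\Big\lceil\frac{8c}{\eps w}\Big\rceil,\quad\lambda=\frac{(1+\eps)c}w.
\]
Then $w=(1+O(\eps))\eps k$, $j=O(\log^3\kappa)$ and $\kappa\le N\le b$. We work in $\Z$, with $B=[1,b]$ and $A\subset[1,N]$; reducing modulo $p$ preserves the sizes of $A$ and $B$ and cannot enlarge a sumset.

Let $X$ contain each element of $[1,N]$ independently with probability $\eps$. By Chebyshev's inequality, $|X|\ge a$ with probability tending to $1$ as $\kappa\to\infty$. For $F\subset[1-N,N-1]$, let $n_F(z)=|(z-F)\cap[1,N]|$. Call $F$ \emph{light} if $|F|\le j$ and $\sum_{z=1}^Nn_F(z)\le\lambda N$. For light $F$, the number $Y_F=|[1,N]\setminus(X+F)|$ satisfies, by convexity,
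\[
\E Y_F\ge N(1-\eps)^\lambda=Ne^{-(1+O(\eps))c/k}\ge2M,\qquad\text{where }M=\frac N\kappa\log^{11}\kappa.
\]
Each set $z-F$ meets at most $j^2$ others of this form, itself included. So Janson's inequality, applied to $[1,N]\setminus X$, gives $\Prob(Y_F\le M)\le\exp(-M/(4j^2))$. There are at most $(2N)^j$ light sets. Also $\log(2N)\le3(N/\kappa)\log\kappa$, so $j\log(2N)=o(M/j^2)$. Hence we may fix $X$ with $|X|\ge a$ and $Y_F>M$ for every light $F$. Let $A$ be any subset of $X$ of size $a$.

Given $B'\subset B$ with $|B'|\le c$, put $F_i=(B'-iN)\cap[1-N,N-1]$ for $0\le i<w$. We have $\sum_i|F_i|\le2c$ and $\sum_i\sum_{z=1}^Nn_{F_i}(z)\le cN$. So the number of $i$ for which $F_i$ is light is at least
\[
w-\frac{\eps w}4-\frac w{1+\eps}\ge\frac{\eps w}4.
\]
For each such $i$, the set $B'$ misses more than $M$ points of $iN+[1,N]$. In all it misses at least $\eps wM/4=\Omega(N\log^9\kappa)>N$ points of $[1,b]$. Since $A+B'\subset[1,b+N]$, it follows that $|A+B'|<b$.
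\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We first check that, for all $k,L>0$,
\begin{equation}\label{simplify}
k\log(1+k+L)+C(k+1)\le\max\{L,k\log k\}+O\big(1+k\log\log(k+3)\big).
\end{equation}
If $k$ is bounded, the left-hand side is at most $L+O(1)$. If $k$ is large, it is at most $k\log k+O(k\log\log k)$ when $L\le k\log^2k$, and at most $L$ otherwise. So Theorem~\ref{main} gives the first upper bound. It also gives the second, since the left-hand side of \eqref{simplify} is less than $L$ when $k\le1$ and $L$ is large.

The hypotheses imply that $L\le a$ and $L^2\le t$. So Lemma~\ref{scatter} applies with $\sigma=\lceil L\rceil$, and $c(a,b,p)\ge\lceil L\rceil$. They also imply that $k\le a$, so for large $k$ Lemma~\ref{cover} gives $c(a,b,p)\ge k\log k-12k\log\log k$. For bounded $k$, the term $k\log k$ is absorbed by the error.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{alphabeta}]
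Under \eqref{range} we have $k\le1/\alpha$ and $L\le1/((1+\alpha)\beta)$. The bound in Theorem~\ref{main} is increasing in $k$ and $L$, so the upper bound follows from \eqref{simplify}. For the lower bound, take $b=\lfloor(1-\beta)p/(1+\alpha)\rfloor-1$ and $a=\lceil\alpha b\rceil$, and let $p\to\infty$. Then $k\to1/\alpha$ and $L\to(1-\beta)/((1+\alpha)\beta)$, and Theorem~\ref{sharp} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
Trivially $c(a,b,p)\ge\max\{1,k\}$. With Lemma~\ref{cover}, this accounts for the first two terms of the lower bound. For the third, let $\sigma=\lceil\min\{L,\sqrt b\}/2\rceil$. If $\sigma\le a$ then Lemma~\ref{scatter} applies, and otherwise $k\ge\sqrt b$.

For the upper bound, suppose first that $a\le k$. Then $\sqrt b\le k$, and Lemma~\ref{greedy} suffices. If $a>k$ and $L\le\sqrt b$, we use Theorem~\ref{main} and the inequality $k\log(1+k+L)\le k\log(1+k)+L$. If $a>k$ and $L>\sqrt b$, we use Lemma~\ref{greedy} and the inequality $k\log a\le k\log k+2\sqrt b$.
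\end{proof}

\section{Three Translates are Not Enough}

The idea is that the three-translate theorem in $\Z$ just fails if $A$ is slightly smaller than $B$ and has random holes. We make up the size of $A$ with a short extra interval. It is placed so that, when the two endpoints of $B$ are used, both of its copies wrap around onto points that are already covered.

\begin{proof}[Proof of Theorem~\ref{three}]
Let $\ell=\lfloor p/940\rfloor$ and $U=[22\ell,310\ell)$. Choose $H\subset U$ by including each point independently with probability $1/12$. By McDiarmid's inequality, with deviation $\ell^{2/3}$, and a union bound, we may fix $H$ such that
\[
|H\cap W|=\frac{|W|}{12}+o(\ell)\qquad\text{and}\qquad|H\cap(H+h)\cap W'|\ge\frac{|W'|}{144}-o(\ell),
\]
uniformly over all integers $h$ and all intervals $W\subset U$ and $W'\subset U\cap(U+h)$. In particular $|H|=24\ell+o(\ell)$. Put
\[
B=[0,310\ell),\qquad A_0=[0,332\ell)\setminus H,\qquad S=[635\ell,637\ell).
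\]
Then $|A_0\cup S|=310\ell+o(\ell)$.

Any three elements of $B$ form a translate of $F=\{0,x,y\}$ for some $0\le x\le y<310\ell$. Write $d=310\ell-y$. The set $A_0+F$ lies in $[0,332\ell+y)$, and avoids the following four disjoint subsets of this interval:
\begin{gather*}
H\cap[0,x),\qquad(H+y)\cap[332\ell+x,332\ell+y),\\
H\cap(H+x)\cap[22\ell+x,y),\qquad(H+x)\cap(H+y)\cap[332\ell,310\ell+x).
\end{gather*}
The first two have total size
\[
|H|-|H\cap[x,x+22\ell+d)|\ge24\ell-\frac{22\ell+d}{12}-o(\ell).
\]
The last two have total size at least
\[
\frac{(y-x-22\ell)+(x-22\ell)}{144}-o(\ell)=\frac{266\ell-d}{144}-o(\ell).
\]
Therefore
\begin{equation}\label{core}
|A_0+F|\le618\ell-\frac\ell{72}-\frac{131}{144}d+o(\ell).
\end{equation}

Suppose that $d\le5\ell$. Then $S\subset[310\ell,332\ell)+y\subset A_0+y$. Also $S+y=[945\ell-d,947\ell-d)$, and modulo $p$ all but $O(1)$ of these points lie in $[0,22\ell)\subset A_0$. So only $S+x$ matters, and $S+F$ adds at most $2\ell+O(1)$ points to \eqref{core}. If $d>5\ell$ then $S+F$ adds at most $6\ell$ points, but $131d/144>4\ell$. In both cases
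\[
|(A_0\cup S)+F|\le620\ell-\frac\ell{72}+o(\ell).
\]
Finally, add or delete $o(\ell)$ points to turn $A_0\cup S$ into a set $A$ of size exactly $310\ell$. This changes each $|A+F|$ by $o(\ell)$, and $310/940<0.33$.
\end{proof}

\section{Open Problems and Conjectures}

Our results do not give the exact value of $c(a,b,p)$, and we have not computed the constant $C$. In particular, for $a=b\le p/3$ we know only that the optimal number of translates is bounded and is at least four.

\step{Conjecture 1.} \emph{If $A,B\subset\Z_p$ are non-empty and $|A|=|B|\le p/3$, then some $B'\subset B$ of size at most four satisfies $|A+B'|\ge|A|+|B|-1$.}

\vspace{7pt}
For three translates, the threshold density is positive by \cite{FLPZ} and is less than $0.33$ by Theorem~\ref{three}. We have not optimised our construction.

\step{Question 2.} \emph{What is the supremum of those $\alpha$ for which three translates suffice whenever $|A|=|B|\le\alpha p$?}

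\vspace{7pt}
Lastly, when $k$ is large our bounds differ by $O(k\log\log k)$. There is a similar gap for the covering problem in \cite{BJR}, although our problem, in which a few points may be missed, could well behave differently.

\step{Question 3.} \emph{For $a\ge k$ and $t\ge b$, what is the second-order term in $c(a,b,p)$ as $k\to\infty$?}

\end{document}
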